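\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\OFF}{\operatorname{OFF}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\Order}{\texttt{Order}}
\newcommand{\MarketQC}{\texttt{Market-QC}}
\newcommand{\MarketPoI}{\texttt{Market-PoI}}

\begin{document}

\title{Beating Three Quarters for Stochastic Matching\\ in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum-weight matching in the query-commit and price-of-information
models, on graphs that need not be bipartite. In the query-commit model, the
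fraction of the offline optimum that an algorithm can guarantee is known to lie
between $0.698$ and $0.898$ for bipartite graphs, and between $0.535$ and
$0.898$ for general graphs. We narrow both intervals to $[0.77,\,0.838]$ for
large markets, in which no fixed pair of vertices is likely to be matched by the
optimum.

If the optimum matches each pair with probability at most $\delta$, our
polynomial-time algorithm achieves the ratio $0.77-O(\sqrt\delta)$, for
arbitrary weights and in both models. It rounds the linear program of Gamlath,
Kale, and Svensson, and we show that no rounding of this program can achieve
$0.794$. Our upper bound of $0.838$ already holds for unweighted bipartite
graphs, so it also improves the bound $0.898$ for the unrestricted problem.
\end{abstract}

\section{Introduction}

In many matching problems one must test an edge to learn whether it is usable,
and tests have consequences. Two standard models describe this. In the
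\emph{query-commit} model, each edge $e$ has a weight $w_e\ge0$ and exists with
probability $p_e$, independently of the other edges. An algorithm may query an
edge whose endpoints are both free. If the edge exists, it joins the matching
for good. In the \emph{price-of-information} model of Singla~\cite{Sin18}, the
weights are independent random variables, and seeing the weight of $e$ costs
$\pi_e$. The algorithm selects a matching among the edges it has seen, and earns
its weight minus the prices paid.

Greedy achieves the ratio $1/2$ in both models. Gamlath, Kale, and
Svensson~\cite{GKS19} obtained $1-1/e$ for bipartite graphs, and raised the
natural question of how much of the optimum is really lost to commitment. The
usual benchmark for query-commit is the offline optimum $\OFF$, the expected
maximum weight of a matching of existing edges. The best ratios known are
$0.698$ for bipartite graphs~\cite{PT26} and $0.535$ for general
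graphs~\cite{MM24}. The best upper bound is $0.898$~\cite{CTT12}.

We give a much sharper answer for large markets. Call an instance a
\emph{$\delta$-market} if, under some rule for breaking ties, the offline
optimum matches no fixed pair of vertices with probability more than $\delta$.
Here are two examples.
\begin{itemize}
\item The graph is simple and $p_e\le\delta$ for every edge. The graph and the
weights are otherwise arbitrary.
\item Every edge has an endpoint in a class of at least $1+1/\delta$
interchangeable vertices, as in a market with many agents of each type. The
probabilities are arbitrary. (Break ties uniformly and use symmetry.)
\end{itemize}
We give a polynomial-time algorithm with ratio $0.77-O(\sqrt\delta)$ on every
$\delta$-market, bipartite or not, in both models
(Theorems~\ref{thm:qc} and~\ref{thm:poi}). Its analysis uses the linear program
(LP) of~\cite{GKS19}. We also show that no query-commit algorithm achieves
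$0.794$ against that LP, or $0.838$ against $\OFF$, even on unweighted bipartite
$\delta$-markets (Theorem~\ref{thm:hard}). So the power of the LP in large
markets is determined to within $0.024$.

The upper bounds apply to the unrestricted problem, but the algorithm does not.
We do not improve the known guarantees when the optimum relies on individually
likely edges, and the constant that we prove for the $O(\sqrt\delta)$ term is
large. Some restriction is needed for this LP: on a triangle of sure edges with
unit weights, its value is $3/2$ and every matching has weight at most $1$.

\subsection*{Techniques}

Let $E_u$ be the set of edges at vertex $u$, and put
$\lambda_e=-\ln(1-p_e)$. For a vector $z$ indexed by edges, write
$z(F)=\sum_{e\in F}z_e$. The LP of~\cite{GKS19} has a variable $x_e$ for the
probability that $e$ is matched, and the constraints
\begin{equation}\label{eq:star}
  x(F)\le 1-e^{-\lambda(F)}\qquad
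  \text{for every vertex $u$ and every $F\subseteq E_u$.}
\end{equation}
The constraints at one vertex describe a mixture of query orders for its edges.
The two endpoints of an edge may want different orders. The algorithm
of~\cite{GKS19} follows the orders of one side of a bipartite graph and resolves
the conflicts on the other side. We build a single order that serves all
vertices at once.

Think of $\lambda_e$ as a budget that can be spent in several small attempts to
match $e$. Suppose that $u$ and $v$ are already matched with probabilities $q_u$
and $q_v$, and pretend that these events are independent. To match $e=uv$ with
an additional small probability $\eta$, we must spend
\begin{equation}\label{eq:amgm}
  \frac{\eta}{(1-q_u)(1-q_v)}\;\le\;
  \frac\eta2\bigl(\psi'(q_u)+\psi'(q_v)\bigr),
  \qquad\text{where }\psi(q)=\frac q{1-q}.
\end{equation}
The right side charges each endpoint separately, and the charges at a vertex
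telescope. Serving demands $y$ on a set $S$ of edges before all other edges
therefore costs at most $\frac12\sum_u\psi(y(S\cap E_u))$, whatever the order
inside $S$. This is a supermodular function of $S$. We show that if it is at
most $\lambda(S)$ for every $S$, then some order respects the budget of every
single edge. For $y=0.77\,x$, the condition follows from~\eqref{eq:star} and an
inequality in one variable. Bipartiteness plays no role.

The independence that we pretended is false, so we correct the attempt
probabilities along the actual run. For this step we adapt the martingale
rounding that Blikstad, Svensson, Vintan, and Wajc~\cite{BSVW24} introduced for
online edge coloring. Our version caps every attempt, so that no budget is ever
exceeded. This is the only step that needs a large market in an essential way.

The upper bounds come from a potential function. Suppose that all weights are
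$1$ and all probabilities are $p$. Let $I$ be the probability that a random set
of \emph{vertices}, containing each vertex with probability $p$, spans no edge.
We prove that no adaptive algorithm earns more than $\frac1p\ln\frac1I$. On
complete bipartite graphs, this quantity is easy to compute.

\subsubsection*{Organization of the Paper}
After a review of earlier work, Section~\ref{sec:qc} presents the query-commit
algorithm. Section~\ref{sec:poi} carries it over to the price-of-information
model. Section~\ref{sec:hard} proves the upper bounds.

\subsection*{Related Work}

For weighted bipartite graphs, the ratio $1-1/e$ of~\cite{GKS19} was first
improved by Derakhshan and Farhadi~\cite{DF23}. Chen, Huang, Li, and
Tang~\cite{CHLT25} reached $0.641$, Huang, Sun, Wu, and Zhao~\cite{HSWZ25}
reached $0.659$, and Peng and Tang~\cite{PT26} reached $0.698$. The last two
algorithms do not use the probabilities. For unweighted and vertex-weighted
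bipartite graphs, Chen, Huang, and Sun~\cite{CHS24} obtained $0.705$.

For general graphs, Costello, Tetali, and Tripathi~\cite{CTT12} gave a
$0.573$-approximation in the unweighted case, together with the upper bound
$0.898$. In the weighted case, Fu, Tang, Wu, Wu, and Zhang~\cite{FTWWZ21}
obtained $8/15$, and MacRury and Ma~\cite{MM24} obtained $0.535$.

Small edge probabilities have been studied closely for contention resolution, by
Nuti and Vondr\'ak~\cite{NV23} and by Ma, MacRury, and Nuti~\cite{MMN24}. There
the benchmark is the weaker LP with the constraints $x_e\le p_e$ and
$x(E_u)\le1$, against which even an offline algorithm gets only about $0.544$.

\subsubsection*{Further Related Work in Other Stochastic Models}

In online stochastic matching with Poisson arrivals, the algorithm does not
choose the order. D\"utting, Feldman, and Molina~\cite{DFM26} showed that the
optimal unweighted ratio there is $1-e^{1-e}\approx0.8206$. Feldman and
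Molina~\cite{FM26} placed the edge-weighted ratio between $0.700$ and $0.702$.

Both of our constants appear in the study of greedy matching on sparse random
graphs of average degree $\lambda$. Greedy with a random edge order matches a
fraction $\lambda/(1+\lambda)$ of the vertices~\cite{DFP93}; our function $\psi$
is the inverse of this. Greedy with vertex arrivals matches a fraction
$1-\ln(2-e^{-\lambda})/\lambda$~\cite{DFP93,MJ13}, and Mastin and
Jaillet~\cite{MJ13} computed that its worst ratio on random bipartite graphs is
about $0.837$. We show that a free and adaptive choice of queries does no better
on these graphs.

\section{A Query-Commit Algorithm for Large Markets}\label{sec:qc}

Let $G=(V,E)$ be a graph with $m$ edges and no loops. We allow parallel edges,
which Section~\ref{sec:poi} will need, and write $E_{uv}$ for the set of edges
between $u$ and $v$. We assume $p_e>0$ for all $e$, and set $\lambda_e=\infty$
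if $p_e=1$. The utility of an algorithm is the expected weight of its matching.
Throughout, $\delta\le1/200$ is a positive rational number given with the input.

In Section~\ref{sec:lp} we state the LP. In Section~\ref{sec:structure} we turn
an LP solution into a deterministic schedule. In Section~\ref{sec:alg} we
execute the schedule with queries and analyze the result.

\subsection{Upper-bounding the offline optimum}\label{sec:lp}

Let $\LP_\delta$ denote the following program, and also its value.
\begin{align*}
 \text{Maximize}\quad & \textstyle\sum_{e\in E}w_ex_e\\
 \text{subject to}\quad
 & x(F)\le 1-\textstyle\prod_{e\in F}(1-p_e)
   &&\text{for all $u\in V$ and $F\subseteq E_u$,}\\
 & x(E_{uv})\le\delta &&\text{for all distinct $u,v\in V$,}\\
 & x_e\ge0 &&\text{for all $e\in E$.}
\end{align*}
Without the second family of constraints, this is the program of~\cite{GKS19}.
The following lemma is theirs; its proof does not use bipartiteness.

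\begin{lemma}\label{lem:lp}
$\LP_\delta$ can be solved in polynomial time. On a $\delta$-market,
$\LP_\delta\ge\OFF$.
\end{lemma}

\begin{proof}
The right side of the first constraint is submodular in $F$. So submodular
minimization gives a separation oracle, and the ellipsoid method
applies~\cite{GLS81}. Now let $x_e$ be the probability that the offline optimum
uses $e$. It uses at most one edge of a set $F\subseteq E_u$, and only if some
edge of $F$ exists. This gives the first constraint. The second is the
definition of a $\delta$-market.
\end{proof}

Fix an optimal solution $x$, and delete the edges with $x_e=0$.

\subsection{From the LP to a schedule}\label{sec:structure}

Recall that $\psi(q)=q/(1-q)$. On $[0,0.77]$ this function is increasing and
convex, with $\psi(0)=0$ and $\psi'(q)=(1-q)^{-2}\le19$. The next lemma is the
source of the constant $0.77$.

\begin{lemma}\label{lem:scalar}
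For every $S\subseteq E$,
$\ \frac12\sum_{u\in V}\psi\bigl(0.77\,x(S\cap E_u)\bigr)\le\lambda(S)$.
\end{lemma}

\begin{proof}
We first show that $g(t)=(1+1/t)(1-e^{-t})$ is at most $1/0.77$ for $t>0$. The
derivative $g'(t)$ has the sign of $1+t+t^2-e^t$. The function
$(e^t-1-t-t^2)/t^2$ is increasing, by its power series. So $g'$ changes sign
once, from positive to negative, at some $t_0$. Since
$e^{1.79}<5.9941=1+1.79+1.79^2$, we have $t_0>1.79$. Substituting
$e^{t_0}=1+t_0+t_0^2$ gives
\[
 g(t_0)=1+\frac{t_0}{1+t_0+t_0^2}\le1+\frac{1.79}{5.9941}<\frac1{0.77}.
\]
Hence $0.77(1-e^{-t})\le t/(1+t)$, that is, $\psi(0.77(1-e^{-t}))\le t$. This
also holds for $t=0$ and $t=\infty$. By~\eqref{eq:star}, the term of $u$ in the
sum is at most $\lambda(S\cap E_u)$. Each edge has two endpoints, so the lemma
follows.
\end{proof}

Fix a rational grid size $\gamma>0$. A \emph{state} consists of a set
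$F\subseteq E$, a load $q_u\ge0$ for each vertex, and a demand $y_e\ge0$ and a
rational budget $b_e$ for each $e\in F$. Loads and demands are multiples of
$\gamma$, and $q_u+y(F\cap E_u)\le0.77$ for all $u$. For $S\subseteq F$, define
\[
 C(S)=\frac12\sum_{u\in V}\Bigl(\psi\bigl(q_u+y(S\cap E_u)\bigr)-\psi(q_u)\Bigr),
 \qquad \slack(S)=b(S)-C(S).
\]
The state is \emph{feasible} if $\slack(S)\ge0$ for all $S\subseteq F$. Since
$\psi$ is convex, the slack is a submodular function.

To \emph{serve the piece} $(e,\eta)$, where $e=uv$ and $\eta\le y_e$, we add
$\eta$ to $q_u$ and $q_v$, subtract $\eta$ from $y_e$, and subtract from $b_e$
the \emph{charge}
\[
 \tfrac12\bigl(\psi(q_u+\eta)-\psi(q_u)\bigr)
 +\tfrac12\bigl(\psi(q_v+\eta)-\psi(q_v)\bigr),
\]
computed with the old loads. This affects the slacks as follows.
\begin{itemize}
\item[(a)] If $e\in S$, then $\slack(S)$ does not change. Indeed, each
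$q_z+y(S\cap E_z)$ stays the same, so $C(S)$ and $b(S)$ both drop by the charge.
\item[(b)] If $e\notin S$, then $\slack(S)$ is nonincreasing in $\eta$, by
convexity. It decreases at rate at most $19$, because $0\le\psi'\le19$.
\end{itemize}
The following procedure serves an edge until some other set of edges can wait no
longer. Splitting at a tight set is a classical idea in preemptive scheduling
over polymatroids; see, for example,~\cite{FG88}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Procedure \Order$(F)$}, called on a feasible state.
\begin{enumerate}
\item If $F=\emptyset$, stop. Otherwise pick any $e\in F$.
\item Let $\eta$ be the largest multiple of $\gamma$ in $[0,y_e]$ for which
serving $(e,\eta)$ keeps the state feasible. If $\eta>0$, serve this piece.
\item If $e$ has no demand left, call \Order$(F\setminus\{e\})$ and stop.
\item Otherwise find a nonempty $S\subseteq F\setminus\{e\}$ with
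$\slack(S)\le19\gamma$, and call \Order$(S)$. Then add $19\gamma$ to every
budget in $F\setminus S$, and call \Order$(F\setminus S)$.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lemma}\label{lem:order}
On a feasible state, \Order$(F)$ runs in polynomial time and serves all demands
in fewer than $2|F|$ pieces, provided $F\neq\emptyset$. The total charge to an
edge $e$ is at most its initial budget plus $19\gamma|F|$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. In Step~3, feasibility gives
$b_e\ge C(\{e\})=0$, so $e$ has not been charged more than its budget. The state
restricted to $F\setminus\{e\}$ is feasible.

In Step~4, serving $\gamma$ more of $e$ would make the slack of some set $S$
negative. This set is nonempty. By (a) it avoids $e$, and by (b) its current
slack is at most $19\gamma$. The state restricted to $S$ is feasible. Let $C$
and $b$ be the costs and budgets just before the call on $S$. That call raises
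each load $q_u$ by $y(S\cap E_u)$. Afterwards, the cost of a nonempty
$T\subseteq F\setminus S$ is
\[
 C(S\cup T)-C(S)\le b(S\cup T)-\bigl(b(S)-19\gamma\bigr)=b(T)+19\gamma.
\]
So the state on $F\setminus S$ is feasible once its budgets have been raised.
Both $S$ and $F\setminus S$ are nonempty and smaller than $F$. The bound on the
charges follows by induction, and so does the bound $2|F|-1$ on the number of
calls with a nonempty argument.

By (a) and (b), we can find $\eta$ by binary search, with one submodular
minimization per test. The same minimization at $\eta+\gamma$ finds $S$. All
loads and demands stay on the grid. Each budget is changed $O(m)$ times, by
multiples of $\gamma$ or by halves of values of $\psi$ at grid points. So all
numbers have polynomial length.
\end{proof}

A \emph{schedule} is a sequence of pieces $(e_1,\eta_1),\dots,(e_J,\eta_J)$.
For a vertex $u$, and for a step $j$ with $e_j=uv$, define
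\[
 a_u(j)=1-\sum_{i<j:\ e_i\in E_u}\eta_i,
 \qquad
 h_j=\frac{\eta_j}{a_u(j)\,a_v(j)}.
\]
We plan for $u$ to be free before step $j$ with probability $a_u(j)$. The number
$h_j$ is the attempt probability that step $j$ would need if its endpoints were
independent.

\begin{lemma}\label{lem:schedule}
We can compute in polynomial time a schedule with $J\le2m$ and the following
properties.
\begin{enumerate}
\item For every edge $e$, the total $y_e=\sum_{j:e_j=e}\eta_j$ satisfies
$(0.77-17\delta)x_e\le y_e\le0.77\,x_e$. In particular, $a_u(j)\ge0.23$ for all
$u$ and $j$.
\item For all distinct $u,v$, we have $\sum_{j:e_j\in E_{uv}}h_j\le15\delta$.
\item For every edge $e$, we have $\prod_{j:e_j=e}(1-h_j)\ge1-p_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\delta\min_ex_e/(19m)$. Let $y_e$ be $0.77(1-20\delta)x_e$, rounded
down to a multiple of $\gamma$. This gives Property~1. Property~2 follows
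because $y(E_{uv})\le0.77\delta$ and $0.77/0.23^2<15$.

Start with zero loads, and with rational budgets satisfying
\[
 \min\{(1-20\delta)\lambda_e,\ 2|V|\}\le b_e\le(1-19\delta)\lambda_e.
\]
Convexity gives $\psi(\theta q)\le\theta\psi(q)$ for $\theta\in[0,1]$. So
Lemma~\ref{lem:scalar} yields $C(S)\le(1-20\delta)\lambda(S)$. Also
$C(S)\le\frac12|V|\psi(0.77)\le2|V|$. Hence the state is feasible, and we let
the schedule be the output of \Order$(E)$.

By~\eqref{eq:amgm} and convexity, $h_j$ is at most the charge for piece $j$.
Since $19\gamma m\le\delta x_e\le\delta p_e\le\delta\lambda_e$,
Lemma~\ref{lem:order} gives $\sum_{j:e_j=e}h_j\le(1-18\delta)\lambda_e$.
Finally, $-\ln(1-h_j)\le h_j/(1-h_j)\le h_j/(1-15\delta)$. Summing over the
pieces of $e$ gives $-\sum\ln(1-h_j)\le\lambda_e$, which is Property~3.
\end{proof}

\subsection{The algorithm and its analysis}\label{sec:alg}

The algorithm makes one \emph{attempt} for each piece. We first describe it in
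terms of independent variables $U_e$, uniform on $(0,1]$, where $e$ exists if
and only if $U_e\le p_e$. The counter $\theta_e$ records how much of this
interval has been ruled out. The variable $s_u$ is the product of the failure
probabilities of the attempts made at $u$. We use the cutoff function
\[
 \varphi(z)=\min\{1,\max\{0,2z-1\}\}.
\]
For $z\ge0$, it satisfies $\varphi(z)\le z$ and $1-\varphi(z)\le2(1-z)^+$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm \MarketQC.}
Solve $\LP_\delta$ and compute the schedule of Lemma~\ref{lem:schedule}. Set
$s_u=1$ for all vertices and $\theta_e=0$ for all edges. For $j=1,\dots,J$, with
$e=e_j=uv$, do the following.
\begin{enumerate}
\item If $u$ or $v$ is matched, set $r_j=0$. Otherwise set
\[
 r_j=\eta_j\cdot\frac{\varphi(s_u/a_u(j))}{s_u}\cdot
               \frac{\varphi(s_v/a_v(j))}{s_v}.
\]
\item Let $\theta'=\theta_e+(1-\theta_e)r_j$. If $U_e\in(\theta_e,\theta']$,
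the attempt \emph{succeeds} and $e$ is added to the matching.
\item Set $\theta_e=\theta'$, and multiply $s_u$ and $s_v$ by $1-r_j$.
\end{enumerate}
\end{minipage}}
\medskip

Let $\mathcal F_j$ be the history of successes and failures before step $j$. It
determines $r_j$ and all the variables $s_u$ and $\theta_e$.

\begin{lemma}\label{lem:legal}
We always have $r_j\le h_j$. Given $\mathcal F_j$, attempt $j$ succeeds with
probability $r_j$. The algorithm can be executed in the query-commit model.
\end{lemma}

\begin{proof}
The first claim follows from $\varphi(z)\le z$. If no attempt on $e$ has
succeeded, then given $\mathcal F_j$ the variable $U_e$ is uniform on
$(\theta_e,1]$. If one has succeeded, then $r_j=0$. This proves the second
claim.

Next, $1-\theta_e$ is a product of factors $1-r_j$ over pieces of $e$. So
Property~3 of Lemma~\ref{lem:schedule} gives $\theta_e\le p_e$ at all times.
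Draw $U'_e$ uniformly from $(0,p_e]$ in advance. Define $U_e=U'_e$ if $e$
exists, and let $U_e$ be uniform on $(p_e,1]$ otherwise. These variables have
the required distribution. In Step~2, query $e$ exactly when
$U'_e\in(\theta_e,\theta']$. The attempt succeeds if and only if this query is
made and finds $e$. Thus each edge is queried at most once, only while both
endpoints are free, and every edge that is found is kept.
\end{proof}

Write $s_u(j)$ for the value of $s_u$ before step $j$, and define
\[
 Z_u(j)=\frac{\mathbf 1[\text{$u$ is free before step $j$}]}{s_u(j)}.
\]

\begin{lemma}\label{lem:mart}
Each $Z_u$ is a martingale with mean $1$ and values in $[0,10]$. For distinct
$u,v$ and every $j$,
\[
 1\le\E[Z_u(j)Z_v(j)]\le1+17\delta.
\]
\end{lemma}

\begin{proof}
Step $j$ changes only the variables $Z$ of the two endpoints of $e_j$. It
multiplies both by $\mathbf 1[\text{failure}]/(1-r_j)$, which has conditional
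mean $1$. So $Z_u$ is a martingale.

The variable $s_u$ decreases only when $s_u>a_u(j)/2\ge0.115$. It is then
multiplied by at least $1-15\delta\ge0.925$. Hence $s_u\ge1/10$ always.

If $e_j\notin E_{uv}$, then at most one of $Z_u,Z_v$ changes at step $j$, and
the expectation of their product is preserved. If $e_j\in E_{uv}$, then the
product is multiplied by a factor of conditional mean $1/(1-r_j)$. This lies
between $1$ and $1/(1-h_j)$. By Property~2 of Lemma~\ref{lem:schedule}, the
product of these upper bounds is at most $1/(1-15\delta)\le1+17\delta$.
\end{proof}

The next lemma says that $s_u$ rarely falls far below its planned value.

\begin{lemma}\label{lem:dev}
For every $u$ and $j$, the shortfall $D_u(j)=(a_u(j)-s_u(j))^+$ satisfies
$\E[D_u(j)^2]\le16\delta$.
\end{lemma}

\begin{proof}
Let $i$ range over the steps before $j$ with $e_i\in E_u$, and let $v_i$ be the
other endpoint of $e_i$. Step $i$ decreases $s_u$ by $s_u(i)r_i$. Since
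$\varphi\le1$, this is at most $\eta_iZ_{v_i}(i)$. Therefore
\[
 a_u(j)-s_u(j)\le R,\qquad\text{where }
 R=\sum_i\eta_i\bigl(Z_{v_i}(i)-1\bigr).
\]
For $i\le k$, the martingale property gives
\[
 \E\bigl[(Z_{v_i}(i)-1)(Z_{v_k}(k)-1)\bigr]=\E[Z_{v_i}(i)Z_{v_k}(i)]-1.
\]
By Lemma~\ref{lem:mart}, this is at most $9$ if $v_i=v_k$, and at most
$17\delta$ otherwise. We also have $y(E_{uv})\le0.77\delta$ and
$y(E_u)\le0.77$. Hence
\[
 \E[R^2]\le9\sum_{v}y(E_{uv})^2+17\delta\,y(E_u)^2
 \le26\cdot0.77^2\,\delta\le16\delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:qc}
On every graph, \MarketQC{} runs in polynomial time and matches each edge $e$
with probability at least $(0.77-600\sqrt\delta)\,x_e$. Its utility is therefore
at least $(0.77-600\sqrt\delta)\LP_\delta$. On a $\delta$-market, it is at least
$(0.77-600\sqrt\delta)\OFF$.
\end{theorem}

\begin{proof}
We may assume $600\sqrt\delta<0.77$, as otherwise the bounds are trivial. Fix a
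step $j$ with $e_j=uv$, and drop $j$ from the notation for $Z$, $s$, $a$, and
$D$. Put $\varphi_u=\varphi(s_u/a_u)$ and $\varphi_v=\varphi(s_v/a_v)$. Then
$r_j=\eta_jZ_uZ_v\varphi_u\varphi_v$, and
\[
 1-\varphi_u\varphi_v\le(1-\varphi_u)+(1-\varphi_v)\le\frac2{0.23}(D_u+D_v).
\]
Lemma~\ref{lem:mart} gives $\E[(Z_uZ_v)^2]\le100(1+17\delta)\le109$. By
Cauchy--Schwarz and Lemma~\ref{lem:dev},
$\E[Z_uZ_vD_u]\le\sqrt{109\cdot16\delta}\le42\sqrt\delta$. The same holds for
$D_v$. Since $\E[Z_uZ_v]\ge1$, attempt $j$ succeeds with probability
\begin{equation}\label{eq:success}
 \E[r_j]\ge\eta_j\Bigl(1-\frac2{0.23}\cdot84\sqrt\delta\Bigr)
 \ge\eta_j\bigl(1-735\sqrt\delta\bigr).
\end{equation}

To keep all numbers of polynomial length, we round each $r_j$ down to a multiple
of $\delta\gamma$. Lemmas~\ref{lem:legal}--\ref{lem:dev} use only upper bounds
on $r_j$, so they remain true. Since $\eta_j\ge\gamma$, rounding lowers the
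bound~\eqref{eq:success} by at most $\delta\eta_j$.

At most one attempt on $e$ succeeds. Summing over its pieces, $e$ is matched
with probability at least
\[
 (1-736\sqrt\delta)(0.77-17\delta)\,x_e\ge(0.77-600\sqrt\delta)\,x_e.
\]
The last claim follows from Lemma~\ref{lem:lp}.
\end{proof}

\section{Extension to the Price of Information Model}\label{sec:poi}

Each edge $e$ now has a price $\pi_e\ge0$ and an independent random weight
$X_e$, whose finite support is given explicitly. The utility of an algorithm
that inspects the set $Q$ and selects a matching $M\subseteq Q$ is
$\E[\sum_{e\in M}X_e-\sum_{e\in Q}\pi_e]$. Let $\OPT$ be the best utility of any
algorithm.

We replace each edge by parallel query-commit edges, one for each value. The
schedule may visit these copies in any order, whereas an inspection must be
justified by the highest value. We resolve this by letting all copies of an edge
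share one counter.

\subsection{Upper-bounding the optimal utility}

Let $\tau_e$ be the smallest solution of $\E[(X_e-\tau_e)^+]=\pi_e$, and let
$Y_e=\min\{X_e,\tau_e\}$. The following lemma is due to Kleinberg, Waggoner, and
Weyl~\cite{KWW16} and Singla~\cite{Sin18}.

\begin{lemma}\label{lem:amort}
The utility of any algorithm is at most $\E[\sum_{e\in M}Y_e]$. Equality holds
if the algorithm selects every inspected edge with $X_e>\tau_e$.
\end{lemma}

\begin{proof}
The event $e\in Q$ is independent of $X_e$. So the expected total price is
$\E[\sum_{e\in Q}(X_e-\tau_e)^+]$. Now use $M\subseteq Q$ and
$X_e-(X_e-\tau_e)^+=Y_e$.
\end{proof}

We call the instance a $\delta$-market if, under some rule for breaking ties, a
maximum matching for the weights $Y_e$ joins no fixed pair of vertices with
probability more than $\delta$. For instance, this holds when
$\Pr[Y_e>0]\le\delta$ on a simple graph, or when the vertices come in large
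interchangeable classes.

Delete the edges with $\tau_e\le0$. For each remaining edge $e$ and each
positive value $z$ in the support of $Y_e$, create a parallel copy $(e,z)$ with
weight $z$ and probability $p_{e,z}=\Pr[Y_e=z\mid Y_e\le z]$. Call the resulting
query-commit instance $G'$. For every $t>0$, a telescoping product gives
\begin{equation}\label{eq:copies}
 1-\prod_{z\ge t}(1-p_{e,z})=\Pr[Y_e\ge t].
\end{equation}
So the heaviest existing copy of $e$ has weight distributed as $Y_e^+$. By
Lemmas~\ref{lem:amort} and~\ref{lem:lp}, on a $\delta$-market we have
\begin{equation}\label{eq:poiub}
 \OPT\le\OFF(G')\le\LP_\delta(G').
\end{equation}

\subsection{The algorithm and its analysis}

Write $Y_e$ as a nonincreasing function of a uniform variable $U_e\in(0,1]$.
Thus $Y_e\ge t$ if and only if $U_e\le\Pr[Y_e\ge t]$. Algorithm \MarketPoI{}
runs \MarketQC{} on $G'$ with one change: all copies of $e$ use this one
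variable $U_e$ and one counter $\theta_e$. When an attempt on a copy $(e,z)$
succeeds, the algorithm selects $e$. We call $z$ its \emph{nominal weight}.

\begin{lemma}\label{lem:poilegal}
\MarketPoI{} can be executed in the price-of-information model, with utility
$\E[\sum_{e\in M}Y_e]$.
\end{lemma}

\begin{proof}
Let $\beta_e=\Pr[X_e\ge\tau_e]$, which is positive. Draw $U'_e$ uniformly from
$(0,\beta_e]$ in advance. If $X_e\ge\tau_e$, put $U_e=U'_e$. Otherwise draw
$U_e$ uniformly from the subinterval of $(\beta_e,1]$ that corresponds to the
value of $Y_e$. Then $U_e$ has the required joint distribution with $Y_e$, and
$U_e\ge U'_e$.

Inspect $e$ at the attempt whose interval $(\theta_e,\theta']$ contains $U'_e$,
if there is one. All earlier attempts on $e$ fail because $U_e\ge U'_e$, so they
need no inspection. From the inspection on, $U_e$ is known. If $X_e\ge\tau_e$,
then this very attempt succeeds and $e$ is selected. So Lemma~\ref{lem:amort}
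holds with equality.
\end{proof}

\begin{lemma}\label{lem:nominal}
The quantity $\E[\sum_{e\in M}Y_e]$ is at least the expected total nominal
weight.
\end{lemma}

\begin{proof}
Fix an edge $e$, and condition on $U_f$ for all $f\ne e$. Consider the run in
which every attempt on $e$ fails. It determines the probabilities
$r^{(1)},\dots,r^{(k)}$ and the nominal weights $z^{(1)},\dots,z^{(k)}$ of these
attempts. The actual run agrees with it until an attempt on $e$ succeeds. Hence
$e$ is selected if and only if $U_e\le\theta$, where
$\theta=1-\prod_l(1-r^{(l)})$. By Property~3 of Lemma~\ref{lem:schedule}
and~\eqref{eq:copies}, $\theta\le\Pr[Y_e>0]$. So a selected edge has $Y_e>0$.

Fix $t>0$. The probability that $e$ is selected and $Y_e\ge t$ equals
$\min\{\theta,\Pr[Y_e\ge t]\}$. The probability that $e$ is selected with
nominal weight at least $t$ is at most $\theta$. It also equals
\[
 \sum_{l:\,z^{(l)}\ge t}r^{(l)}\prod_{l'<l}\bigl(1-r^{(l')}\bigr)
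 \;\le\;1-\prod_{l:\,z^{(l)}\ge t}\bigl(1-r^{(l)}\bigr)
 \;\le\;1-\prod_{z\ge t}(1-p_{e,z})=\Pr[Y_e\ge t].
\]
The second inequality uses $r_j\le h_j$ and Property~3 of
Lemma~\ref{lem:schedule}. Now integrate over $t$ and sum over $e$.
\end{proof}

\begin{theorem}\label{thm:poi}
On every $\delta$-market, \MarketPoI{} runs in polynomial time and has utility
at least $(0.77-600\sqrt\delta)\OPT$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{lem:legal}, attempt $j$ succeeds with conditional probability
$r_j$. So the sequence of outcomes has the same distribution as in \MarketQC{}
on $G'$. By Theorem~\ref{thm:qc}, the expected nominal weight is at least
$(0.77-600\sqrt\delta)\LP_\delta(G')$. Combine this with
Lemmas~\ref{lem:poilegal} and~\ref{lem:nominal} and with~\eqref{eq:poiub}.
\end{proof}

\section{Limits of Query-Commit Algorithms}\label{sec:hard}

In this section, graphs are simple, all weights are $1$, and all edges have the
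same probability $p\in(0,1)$. The bounds hold for all adaptive algorithms,
whatever their running time.

\subsection{Upper-bounding every adaptive algorithm}

For a graph $H$, let $I(H)$ be the probability that a random set, containing
each vertex independently with probability $p$, is an independent set of $H$.
Define
\[
 \Phi(H)=\frac1p\ln\frac1{I(H)}\ \ge0.
\]

\begin{lemma}\label{lem:potential}
Every query-commit algorithm on $H$ has utility at most $\Phi(H)$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. An algorithm that makes no query earns
$0$. Suppose that the first query is $e=uv$. With probability $p$, the algorithm
earns $1$ and continues on $H-u-v$. Otherwise it continues on $H-e$. So it
suffices to prove
\begin{equation}\label{eq:drop}
 p\bigl(\Phi(H)-\Phi(H-u-v)\bigr)+(1-p)\bigl(\Phi(H)-\Phi(H-e)\bigr)\ge p.
\end{equation}

Sample the vertices other than $u$ and $v$, and condition on the sample being
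independent. For $k\in\{0,1,2\}$, let $\rho_k$ be the conditional probability
that exactly $k$ of the vertices $u,v$ have a neighbor in the sample. Now
sampling $u$ and $v$ as well, we get
\[
 \frac{I(H)}{I(H-u-v)}=A:=\rho_0(1-p^2)+\rho_1(1-p)+\rho_2(1-p)^2,
 \qquad
 \frac{I(H-e)}{I(H-u-v)}=A+\rho_0p^2\le1.
\]
Applying $\ln t\ge1-1/t$ twice,
\begin{align*}
 \Phi(H)-\Phi(H-u-v)&=\frac1p\ln\frac1A\ge\frac{1-A}p
   \ge\rho_0p+\rho_1+\rho_2,\\
 \Phi(H)-\Phi(H-e)&=\frac1p\ln\frac{A+\rho_0p^2}A
   \ge\frac{\rho_0p}{A+\rho_0p^2}\ge\rho_0p.
\end{align*}
So the left side of~\eqref{eq:drop} is at least
$p(\rho_0p+\rho_1+\rho_2)+(1-p)\rho_0p=p$.
\end{proof}

\subsection{The hard instances}

We use $K_{n,n}$ with $p=\lambda/n$, for a constant $\lambda$. Its offline
optimum is given by the formula of Karp and Sipser~\cite{KS81}:
\begin{equation}\label{eq:ks}
 \lim_{n\to\infty}\frac{\OFF}n=2-t-(1+\lambda t)e^{-\lambda t},
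\end{equation}
where $t$ is the smallest solution in $[0,1]$ of
$t=\exp(-\lambda e^{-\lambda t})$. Karp and Sipser treated non-bipartite random
graphs. The formula carries over because the matching number per vertex depends
only on the local weak limit~\cite{BLS13}, which in both cases is the
Galton--Watson tree with Poisson$(\lambda)$ offspring.

\begin{theorem}\label{thm:hard}
For every $\delta>0$ there is an unweighted bipartite $\delta$-market on which
every query-commit algorithm has utility less than $0.838\cdot\OFF$. There is
also one on which every such algorithm has utility less than
$0.794\cdot\LP_\delta$.
\end{theorem}

\begin{proof}
For large $n$ we have $p\le\delta$, so the instance is a $\delta$-market. A set
is independent in $K_{n,n}$ if and only if it misses one side. So
$I(K_{n,n})=2(1-p)^n-(1-p)^{2n}$, and by Lemma~\ref{lem:potential} every
algorithm has utility at most $(\alpha(\lambda)+o(1))\,n$, where
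\[
 \alpha(\lambda)=1-\frac{\ln(2-e^{-\lambda})}\lambda.
\]

For the first claim take $\lambda=3$, where $\alpha(3)<0.77736$. At $t=0.1362$
we have $\exp(-3e^{-3t})<0.13619$, so the smallest solution is below $0.1362$.
The right side of~\eqref{eq:ks} has derivative $9te^{-3t}-1<0$ on $[0,0.1362]$,
and it exceeds $0.92767$ at $t=0.1362$. The ratio is therefore at most
$0.77736/0.92767+o(1)$, which is below $0.838$ for large $n$.

For the second claim take $\lambda=1.7$, where $\alpha(1.7)<0.6487$. The vector
$x_e=(1-(1-p)^n)/n$ is feasible for $\LP_\delta$, because $1-(1-p)^k$ is concave
in $k$ and $x_e\le p\le\delta$. Its value is $(1-e^{-1.7}+o(1))\,n$, and
$1-e^{-1.7}>0.8173$. Finally, $0.6487/0.8173<0.794$.
\end{proof}

\begin{remark}
Processing the vertices of one side greedily, one after another, earns
$(\alpha(\lambda)-o(1))\,n$ on these instances~\cite{MJ13}. So
Lemma~\ref{lem:potential} determines their optimal utility up to lower-order
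terms.
\end{remark}

\end{document}
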